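\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\R{{\mathbb{R}}}
\def\S{{\mathbb{S}}}
\def\d{{\mathrm{d}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Microcanonical entropy from the topology of energy level sets in mean field spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An exact relation between state space topology and microcanonical thermodynamics is proved for classical $O(n)$ spins, $n\geqslant2$. For every Hamiltonian governed by a subextensive number of linear order parameters, the entropy is given by a universal formula in which the interaction enters only through the cohomology of the energy shells. This covers pair couplings of diverging range, with arbitrary anisotropy and external fields. If the energy per spin is any polynomial in the magnetization, the entropy is a universal analytic function of the growth rate of the total Betti number of the level sets. A singularity of this growth rate is then both necessary and sufficient for a microcanonical phase transition. For the canonical ensemble the corresponding statement is false.
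\end{abstract}

Whether a system has a phase transition can depend on the ensemble in which it is studied. With long range interactions the microcanonical entropy need not be concave, whereas the canonical free energy retains only its concave envelope \cite{CaDaRu,ElHaTur}. A system may then have a latent heat at fixed temperature and yet be described by an analytic function at fixed energy.

The {\em topological approach}\/ seeks the origin of phase transitions in the sets $\Sigma_v$ of states with potential energy $v$ per degree of freedom, or in the sets $M_v$ of states with energy at most $v$ \cite{CaCaClePe,CaPeCo,KastnerRMP}. Since no ensemble enters the definition of these sets, one has to ask which ensemble they describe. Kastner \cite{Kastner} examined this question for the mean field spherical model. He found that its topology changes are consistent with the absence of a microcanonical transition, but do not single out the canonical one. He concluded that a necessary and sufficient relation, if there is one, should be sought in the microcanonical ensemble.

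Much of the later evidence has been negative. Transitions away from any topology change were found in the mean field and nearest neighbor $\varphi^4$ models \cite{HahnKas,KasMeh}, and XY models with multi-spin couplings further weakened the expected link \cite{AngRuo}. On the positive side, Cimasoni and Delabays \cite{CiDe} established a form of the topological hypothesis for discrete spins, where the Euler characteristic simply counts states. For continuous spins, Farber and Fromm \cite{FaFro} computed the growth rate of the total Betti number of $M_v$ in the antiferromagnetic mean field XY model, and proposed to study this quantity in other systems. Santos, da Silva and Coutinho-Filho \cite{Santos} suggested that the Euler characteristic can take over the role of the density of states, and tested the idea on two XY models. We know of no earlier theorem that recovers the entropy from topology for a general class of interactions between continuous spins.

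The aim of this Letter is to prove such a theorem, and with it the relation envisaged in \cite{Kastner}, for mean field systems of $O(n)$ spins. We first define the models and describe their behavior in the two ensembles. We then introduce the topological quantities, state two theorems linking them to the entropy, and give the proofs. The consequences and the limits of the results are discussed at the end.

\medskip
{\em Mean field $O(n)$ models}.--- Fix $n\geqslant2$, and let $D$ be the closed unit ball in $\R^n$. The state space is $\Gamma=(\S^{n-1})^N\subset D^N$, with uniform probability measure $\mu$. As in \cite{Kastner}, there is no kinetic energy. On $(\R^n)^N$ we use the scalar product $\langle x,y\rangle=N^{-1}\sum_i x_i\cdot y_i$ and its norm $\|x\|$.

A sequence of continuous Hamiltonians $H=H_N$ is said to be of {\em mean field type}\/ if there are subspaces $E=E_N\subset(\R^n)^N$ of dimension $R=o(N)$, a constant $L$, and numbers $\eta_N\to0$ such that
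\begin{equation}\label{MF}
\frac1N\,|H(\sigma)-H(\sigma')|\leqslant L\,\|P\sigma-P\sigma'\|+\eta_N\qquad\text{for all }\sigma,\sigma'\in\Gamma .
\end{equation}
Here $P$ is the orthogonal projection onto $E$. The coordinates of $P\sigma$ are the order parameters. No symmetry is assumed.

One family of examples consists of the pair interactions
\begin{equation}\label{pair}
H(\sigma)=-\frac12\sum_{i,j}\sigma_i\cdot J_{ij}\sigma_j-\sum_i h_i\cdot\sigma_i ,
\end{equation}
where the symmetric $nN\times nN$ matrix $J$ has bounded operator norm, the norm of $(h_i)$ is bounded, and $\tr J^2=o(N)$. To verify (\ref{MF}), put $\eta_N=(\tr J^2/N)^{1/4}$. Let $E$ be spanned by $(h_i)$ and by the eigenvectors of $J$ whose eigenvalues exceed $\eta_N$ in modulus, of which there are at most $N\eta_N^2$. The remaining eigenvalues contribute at most $\eta_N/2$ to $|H|/N$. With the usual normalization of the couplings, this family contains power laws $|i-j|^{-\alpha}$ with $0\leqslant\alpha<d$ on $d$-dimensional lattices, Kac potentials of diverging range, and all regular graphs of diverging degree.

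A second family is
\begin{equation}\label{CW}
H(\sigma)=NF(m(\sigma)),\qquad m(\sigma)=\frac1N\sum_i\sigma_i ,
\end{equation}
with an arbitrary polynomial $F$ on $\R^n$. Here $E$ consists of the constant configurations. We identify it with $\R^n$, so that $P=m$. For a unit vector $e$, consider in particular
\begin{equation}\label{ferro}
F(m)=-\tfrac12(e\cdot m)^2-h\,e\cdot m\qquad\text{and}\qquad F(m)=-\tfrac12|m|^2-h\,e\cdot m .
\end{equation}
Up to a factor $n$, the first is the Hamiltonian of \cite{Kastner}, with the spherical constraint imposed separately on groups of $n$ variables. The second is the mean field XY model for $n=2$ and the mean field Heisenberg model for $n=3$.

\medskip
{\em Microcanonical ensemble}.--- The entropy is defined from the energy shells $\Sigma_{v,\delta}=\{\sigma\in\Gamma : |H(\sigma)/N-v|\leqslant\delta\}$ by
\begin{equation}\label{s}
s(v)=\lim_{\delta\to0}\lim_{N\to\infty}\frac1N\ln\mu(\Sigma_{v,\delta}).
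\end{equation}
If the inner limit does not exist, it may be read as an upper or as a lower limit, provided that the same choice is made in (\ref{t}) below. A microcanonical phase transition is a point of nonanalyticity of $s$ in the interior of its domain.

The rate function of a single spin is
\begin{equation}
I(r)=\sup_{\lambda\in\R}\Big[\lambda r-\ln\int_{\S^{n-1}}\exp(\lambda\,e\cdot z)\,\d z\Big],
\end{equation}
where $\d z$ is normalized. It is even and analytic on $(-1,1)$, with $I(r)=nr^2/2+O(r^4)$ and $I'>0$ on $(0,1)$. It diverges as $r\to1$, and $I(1)=\infty$. For the models (\ref{CW}) and $v\in F(D)$, Cram\'er's theorem \cite{DeZe} gives
\begin{equation}\label{sCW}
s(v)=-I(r(v)),\qquad r(v)=\min\{|y| : y\in D,\ F(y)=v\}.
\end{equation}
For both ferromagnets (\ref{ferro}) one has $r(v)=\big||h|-\sqrt{h^2-2v}\,\big|$. The entropy obtained in \cite{Kastner} under the global constraint is $\frac12\ln[1-r(v)^2]$, with the same function $r(v)$.

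For the general case we need a standard mean field estimate, of the kind developed in \cite{ChaDe,BaMu}. From now on $\varepsilon\in(0,1)$ is fixed, and ``$N$ large'' refers to a bound that depends only on $\varepsilon$, $n$ and the sequence of dimensions $R$. We write $E_1$ for the unit ball of $E$. Any subset of $E_1$ contains an $\varepsilon$-net of at most $(1+2/\varepsilon)^R=\exp(o(N))$ points. For $x\in D^N$ we put $\mathcal I(x)=N^{-1}\sum_iI(|x_i|)$.

\medskip\noindent
{\bf Lemma 1.} {\em Let $N$ be large.

(a) For every nonempty closed $X\subset\Gamma$ there is an $x\in D^N$ with $\dist(Px,PX)\leqslant\varepsilon$ and $N^{-1}\ln\mu(X)\leqslant-\mathcal I(x)+\varepsilon$.

(b) For every $x\in D^N$, $N^{-1}\ln\mu\{\sigma : \|P\sigma-Px\|\leqslant2\varepsilon\}\geqslant-\mathcal I(x)-\varepsilon$.}

\medskip\noindent
{\em Proof.} (a) We may assume $\mu(X)>0$. Take an $\varepsilon$-net of $PX$. For one of its points $w$, the set $A=\{\sigma:\|P\sigma-w\|\leqslant\varepsilon\}$ has measure at least $\exp(-N\varepsilon)\mu(X)$. Let $x$ be the mean of $\sigma$ under $\mu(\cdot\,|A)$. By convexity, $\|Px-w\|\leqslant\varepsilon$. The relative entropy of $\mu(\cdot\,|A)$ with respect to $\mu$ equals $-\ln\mu(A)$. It is at least the sum of the relative entropies of the marginals, hence at least $N\mathcal I(x)$.

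(b) Let $\nu$ be the product measure with density proportional to $\exp\sum_i\lambda_i\cdot\sigma_i$ and mean $(1-\varepsilon)x$, so that $|\lambda_i|\leqslant I'(1-\varepsilon)$. Its covariance matrix is bounded by the identity. Therefore $\|P\sigma-(1-\varepsilon)Px\|^2$ has mean at most $R/N$. Moreover, $\ln(\d\nu/\d\mu)$ has mean at most $N\mathcal I(x)$ and variance at most $NI'(1-\varepsilon)^2$. By Chebyshev's inequality, with $\nu$-probability at least $1/2$ we have both $\|P\sigma-Px\|\leqslant2\varepsilon$ and $\ln(\d\nu/\d\mu)\leqslant N\mathcal I(x)+N\varepsilon/2$. The bound follows. \hfill$\square$

\medskip
{\em Canonical ensemble}.--- For the models (\ref{CW}), Varadhan's lemma \cite{DeZe} yields
\begin{equation}\label{phi}
\phi(\beta)=\lim_{N\to\infty}\frac1N\ln\int_\Gamma\exp(-\beta H)\,\d\mu=\max_v\,[s(v)-\beta v].
\end{equation}
A canonical phase transition is a point of nonanalyticity of $\phi$.

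\medskip
{\em Ensemble inequivalence}.--- Three examples show the range of behavior within the family (\ref{CW}).

(i) The ferromagnets (\ref{ferro}) have no microcanonical transition for any $h$. At $h=0$ their entropy ends at $v=0$ with slope $n$, which produces a canonical transition at $\beta=n$. This is the partial equivalence observed in \cite{Kastner}.

(ii) Let $F=-x-cx^3$ with $x=e\cdot m$ and $c\geqslant0$. The entropy is $-I(x)$, which is an analytic function of $v$ for every $c$. For $c=0$, $\phi$ is analytic too. However, $s''>0$ at every $x>0$ for which $I''(x)/I'(x)<6cx/(1+3cx^2)$. The left side behaves like $1/x$ for small $x$, and the right side tends to $2/x$ as $c\to\infty$. For large $c$ the entropy is therefore not concave, and there is a first-order canonical transition at some $\beta>0$.

(iii) Microcanonical transitions also occur. For the transverse field model $F=-\frac12m_1^2-hm_2$ with $0<h<1$, one finds $r(v)^2=v^2/h^2$ for $v\geqslant-h^2$ and $r(v)^2=-2v-h^2$ for $v\leqslant-h^2$. Thus $s''$ jumps at $v=-h^2$. For $F=-m_1^2-cm_2^4$ with $c>1$, one finds $r(v)^2=\min\{-v,\sqrt{-v/c}\}$, and the temperature jumps at $v=-1/c$.

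\medskip
{\em Topological approach}.--- All cohomology is taken with coefficients in $\mathbb Z_2$. Each spin contributes a class $u_i\in H^{n-1}(\Gamma)$, pulled back from the generator of the $i$th sphere. The products $u_S=\prod_{i\in S}u_i$, for $S\subset\{1,\dots,N\}$, form a basis of $H^*(\Gamma)$. To a set $X\subset\Gamma$ we assign the family of products that survive on it,
\begin{equation}
K(X)=\{S : u_S|_X\neq0\}.
\end{equation}
This family grows with $X$, and it is unchanged when $X$ is deformed by an isotopy of $\Gamma$. Measuring a subset of a product space by the restriction of ambient cohomology is an idea of Bertelson and Gromov \cite{BeGro}.

Given $a\in[0,\frac12]^N$, form a random set $S$ by including each site $i$ independently with probability $a_i$. We call $a$ {\em admissible}\/ for $X$ if $S\in K(X)$ with probability at least $1/2$. Define
\begin{equation}\label{t}
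t_N(X)=\sup_{a\text{ admissible}}\Big[-\frac1N\sum_iI(1-2a_i)\Big],\qquad t(v)=\lim_{\delta\to0}\lim_{N\to\infty}t_N(\Sigma_{v,\delta}),
\end{equation}
with $\sup\varnothing=-\infty$. The function $I$ depends only on $n$. The Hamiltonian enters $t$ solely through the families $K(\Sigma_{v,\delta})$, and no knowledge of the order parameters is needed.

\medskip\noindent
{\bf Theorem 1.} {\em For every Hamiltonian of mean field type and every $v$, $s(v)=t(v)$.}

\medskip
For the models (\ref{CW}), a single intrinsic invariant of the level set $\Sigma_v=\{\sigma:H(\sigma)=Nv\}$ suffices. Let $b(X)=\sum_k\dim H^k(X)$ be the total Betti number, and let
\begin{equation}
\psi(r)=-\frac{1+r}2\ln\frac{1+r}2-\frac{1-r}2\ln\frac{1-r}2,\qquad 0\leqslant r\leqslant1 .
\end{equation}

\noindent
{\bf Theorem 2.} {\em For every polynomial $F$ in (\ref{CW}) and every $v\in F(D)$,
\begin{equation}\label{tau}
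\tau(v):=\lim_{N\to\infty}\frac1N\ln b(\Sigma_v)=\psi(r(v)).
\end{equation}
Consequently
\begin{equation}\label{universal}
s(v)=\Phi_n(\tau(v)),\qquad \Phi_n=-I\circ\psi^{-1}.
\end{equation}
The function $\Phi_n$ does not depend on $F$, and it is analytic with positive derivative on $(0,\ln2]$. Wherever $s$ is finite, it is continuous, $k$ times differentiable, or analytic if and only if $\tau$ is.}

\medskip
Both proofs rest on one observation. If a fraction $a$ of the spins is allowed to point anywhere, a further fraction $a$ is needed to cancel their effect on the order parameters. This leaves a fraction $1-2a$ to carry a magnetization. For closed polygons, the analogous counting underlies the description of cohomology by short subsets of edges \cite{HauKnu,FaSch,FaHauSch}. Our task is to carry out the cancellation continuously, and for $o(N)$ order parameters at once.

\medskip
{\em Compensating spins}.--- For a set of sites $T$, let $D_T\subset D^N$ consist of the configurations vanishing outside $T$. Let $\Gamma_T\subset D_T$ consist of those with unit vectors on $T$. The set $Y_T=PD_T$ is compact, convex and symmetric about the origin. The next lemma says that unit spins, steered continuously, can do almost everything that spins of variable length can do. The use of M\"obius maps for such a purpose is borrowed from the theory of polygon spaces \cite{KaMi}.

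\medskip\noindent
{\bf Lemma 2.} {\em Let $N$ be large. For every $T$ and every nonempty compact convex $C\subset E_1$, there is a continuous map $\rho:E_1\to\Gamma_T$ such that}
\begin{equation}\label{comp}
\dist(w+P\rho(w),C)\leqslant\dist(w,C+Y_T)+4\varepsilon\qquad\text{for all }w\in E_1 .
\end{equation}

\noindent
{\em Proof.} Let $x(w)$ be the minimizer over $D_T$ of $G_w(x)=\dist(w+Px,C)^2+\varepsilon^2\|x\|^2$. Since $Y_T=-Y_T$,
\begin{equation}\label{soft}
\dist(w+Px(w),C)\leqslant\dist(w,C+Y_T)+\varepsilon .
\end{equation}
Strong convexity gives $G_w(x)\geqslant G_w(x(w))+\varepsilon^2\|x-x(w)\|^2$ on $D_T$. The distances involved are at most $3$, so $|G_w-G_{w'}|\leqslant6\|w-w'\|$. Adding the convexity inequalities for $w$ and $w'$, we obtain
\begin{equation}\label{holder}
\|x(w)-x(w')\|^2\leqslant6\varepsilon^{-2}\|w-w'\| .
\end{equation}

It remains to replace $x(w)$ by unit vectors. For $|y|<1$, the map
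\[
\gamma_y(z)=y+(1-|y|^2)\frac{z+y}{|z+y|^2}
\]
sends $\S^{n-1}$ to itself. If $y=|y|e$, then
\[
e\cdot\gamma_y(z)=\frac{e\cdot z+q}{1+q\,e\cdot z},\qquad q=\frac{2|y|}{1+|y|^2}.
\]
For $z\neq\pm e$ this increases strictly from $e\cdot z$ to $1$ as $|y|$ goes from $0$ to $1$. By symmetry, $y\mapsto\int\gamma_y(z)\,\d z$ is therefore a homeomorphism of the open unit ball. Inverting it gives a continuous map $\Psi:D\times\S^{n-1}\to\S^{n-1}$ with $\int\Psi(y,z)\,\d z=(1-\varepsilon)y$. By uniform continuity, there is a constant $c_\varepsilon$ with
\begin{equation}\label{unif}
|\Psi(y,z)-\Psi(y',z)|^2\leqslant\varepsilon^2/2+c_\varepsilon|y-y'|^2 .
\end{equation}

Choose independent uniform points $z_i\in\S^{n-1}$. Set $\rho(w)_i=\Psi(x(w)_i,z_i)$ for $i\in T$, and $\Delta(w)=\rho(w)-(1-\varepsilon)x(w)$. By (\ref{holder}) and (\ref{unif}), there is a $\kappa>0$, depending only on $\varepsilon$ and $n$, such that $\|w-w'\|\leqslant\kappa$ implies $\|\Delta(w)-\Delta(w')\|\leqslant\varepsilon$.

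For fixed $w$ and a unit vector $g\in E$, the quantity $\langle g,\Delta(w)\rangle$ is a sum of independent centered terms. The $i$th term ranges over an interval of length at most $2|g_i|/N$. By Hoeffding's inequality, the sum exceeds $\varepsilon/2$ with probability at most $\exp(-N\varepsilon^2/8)$. Let $w$ run through a $\kappa$-net of $E_1$, and $g$ through a $\frac12$-net of the unit sphere of $E$. There are only $\exp(o(N))$ such pairs. Hence some choice of the $z_i$ gives $\|P\Delta(w)\|\leqslant\varepsilon$ on the net, and so $\|P\Delta(w)\|\leqslant2\varepsilon$ on all of $E_1$. Then $\|P\rho(w)-Px(w)\|\leqslant3\varepsilon$, and (\ref{comp}) follows from (\ref{soft}). \hfill$\square$

\medskip
{\em Entropy from cohomology}.--- We call a set of sites $S$ {\em typical}\/ for $a\in[0,\frac12]^N$ if
\begin{equation}\label{typical}
\Big|\frac1N\sum_i(\mathbf 1_S(i)-a_i)\,|g_i|\Big|\leqslant\varepsilon\qquad\text{for all }g\in E_1 .
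\end{equation}
The left side is $1$-Lipschitz in $g$. For the random set $S$ associated with $a$, and for fixed $g$, it exceeds $\varepsilon/2$ with probability at most $2\exp(-N\varepsilon^2/2)$, again by Hoeffding's inequality. Using an $\varepsilon/2$-net, we see that for large $N$ and every $a$ the random set is typical with probability greater than $3/4$.

Put $Z_a=\{Px:|x_i|\leqslant1-2a_i\text{ for all }i\}$. The support functions of $Y_T$ and $Z_a$ at $g\in E$ are $N^{-1}\sum_{i\in T}|g_i|$ and $N^{-1}\sum_i(1-2a_i)|g_i|$, respectively. The Hausdorff distance $d_H$ of two compact convex sets is the largest difference of their support functions on $E_1$. For typical $S$, condition (\ref{typical}) therefore gives
\begin{equation}\label{key}
d_H(Y_{S^c},\,Y_S+Z_a)\leqslant2\varepsilon .
\end{equation}
The two inclusions contained in (\ref{key}) yield the two parts of the next lemma.

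\medskip\noindent
{\bf Lemma 3.} {\em Let $N$ be large and let $S$ be typical for $a$.

(a) For every $p\in Z_a$, $S\in K(\{\sigma:\|P\sigma-p\|\leqslant6\varepsilon\})$.

(b) If $S\in K(X)$, then $X$ contains a point $\sigma$ with $\dist(P\sigma,Z_a)\leqslant6\varepsilon$.}

\medskip\noindent
{\em Proof.} (a) Apply Lemma 2 with $T=S^c$ and $C=\{p\}$. For $\xi\in\Gamma_S$ we have $P\xi-p\in Y_S+Z_a$, so $\dist(P\xi,p+Y_{S^c})\leqslant2\varepsilon$ by (\ref{key}). The map $j(\xi)=\xi+\rho(P\xi)$ thus sends $\Gamma_S$ into the set in question. Its composition with the projection $\Gamma\to\Gamma_S$ is the identity. As $u_S$ is the pullback of the top class of $\Gamma_S$, it follows that $j^*u_S\neq0$.

(b) Apply Lemma 2 with $T=S$ and $C=Z_a$, and write $\sigma=\sigma_S+\sigma_{S^c}$. By (\ref{key}), $\dist(P\sigma_{S^c},Z_a+Y_S)\leqslant2\varepsilon$. Hence every solution of
\begin{equation}\label{coincide}
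\sigma_S=\rho(P\sigma_{S^c})
\end{equation}
satisfies $\dist(P\sigma,Z_a)\leqslant6\varepsilon$. Suppose that $X$ contains no solution. Then the map $\Theta(\sigma)=(\sigma_S,\rho(P\sigma_{S^c}))$ sends $X$ into the complement of the diagonal of $\Gamma_S\times\Gamma_S$. The class Poincar\'e dual to the diagonal vanishes on this complement. On the other hand, $E_1$ is contractible, so $\Theta$ is homotopic on $\Gamma$ to $\sigma\mapsto(\sigma_S,\mathrm{const})$. The pullback of the diagonal class under $\Theta$ is therefore $u_S$. This gives $u_S|_X=0$, a contradiction. \hfill$\square$

\medskip\noindent
{\em Proof of Theorem 1.} For a nonempty closed $X\subset\Gamma$, write $X^\varepsilon=\{\sigma:\dist(P\sigma,PX)\leqslant\varepsilon\}$. Take $x$ from Lemma 1(a), and put $a_i=(1-|x_i|)/2$. Then $Px\in Z_a$, and by Lemma 3(a) every typical set belongs to $K(X^{7\varepsilon})$. So $a$ is admissible for $X^{7\varepsilon}$, and
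\begin{equation}\label{up}
N^{-1}\ln\mu(X)\leqslant t_N(X^{7\varepsilon})+\varepsilon .
\end{equation}
Conversely, let $a$ be admissible for $X$. Since $\frac12+\frac34>1$, some member of $K(X)$ is typical for $a$. Lemma 3(b) provides an $x$ with $|x_i|\leqslant1-2a_i$ and $\dist(Px,PX)\leqslant6\varepsilon$. Lemma 1(b) and the monotonicity of $I$ now give
\begin{equation}\label{low}
t_N(X)\leqslant N^{-1}\ln\mu(X^{8\varepsilon})+\varepsilon .
\end{equation}
Take $X=\Sigma_{v,\varepsilon}$. If it is empty, the left sides of (\ref{up}) and (\ref{low}) are $-\infty$. Otherwise (\ref{MF}) shows that $X^{8\varepsilon}\subset\Sigma_{v,(8L+2)\varepsilon}$ as soon as $\eta_N\leqslant\varepsilon$. Letting first $N\to\infty$ and then $\varepsilon\to0$ proves the theorem. \hfill$\square$

\medskip
{\em Betti numbers of the level sets}.--- We turn to Theorem 2. Write $r=r(v)$, and let $\Pi_y=\{\sigma\in\Gamma:m(\sigma)=y\}$. The lower bound comes from a single fiber $\Pi_y\subset\Sigma_v$, and the upper bound from a decomposition of $\Sigma_v$ into families of fibers.

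\medskip\noindent
{\em Proof of the lower bound in (\ref{tau}).} Choose $y\in D$ with $F(y)=v$ and $|y|=r$. If $r=1$, then $\Pi_y$ is a point and $b(\Sigma_v)\geqslant1$, as required. Let $r<1$. The sum of $2n$ unit vectors is a submersion at the configuration $(\pm e_1,\dots,\pm e_n)$ of signed basis vectors, where it vanishes. Hence there is a $c_0>0$ such that every vector of length at most $c_0$ is the sum of $2n$ unit vectors depending continuously on it. For small $\varepsilon$ and large $N$, put
\[
\ell=\lceil4\varepsilon N/c_0\rceil,\qquad k=\lfloor N(1-r)/2\rfloor-n\ell>0 .
\]

Given $S$ with $|S|=k$, divide its complement into a set $U$ of $2n\ell$ sites and a remainder $T$. Then $|T|\geqslant k+Nr$, and $Y_T$ is the ball of radius $|T|/N$. So $w\in y+Y_T$ whenever $|w|\leqslant k/N$. Lemma 2 with $C=\{y\}$ gives a map $\rho$ with $|w+m(\rho(w))-y|\leqslant4\varepsilon$ for these $w$. We remove the error exactly by arranging the spins in $U$ into $\ell$ groups of $2n$, each with sum $N[y-w-m(\rho(w))]/\ell$.

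Taking $w=m(\xi)$ for $\xi\in\Gamma_S$, we obtain a continuous map $j_S:\Gamma_S\to\Pi_y\subset\Sigma_v$. It is the identity on the sites of $S$, and its other coordinates depend only on a point $w$ of a ball. As a map into $\Gamma$, it is thus homotopic to a standard inclusion of $\Gamma_S$. For $|S'|=k$, it follows that $j_S^*u_{S'}\neq0$ precisely when $S'=S$. The classes $u_S$ with $|S|=k$ are therefore linearly independent on $\Sigma_v$, and $b(\Sigma_v)\geqslant\binom Nk$. Letting $N\to\infty$ and then $\varepsilon\to0$ gives the lower bound $\psi(r)$. \hfill$\square$

\medskip\noindent
{\em Proof of the upper bound in (\ref{tau}).} Let $b_c$ be the total dimension of compactly supported cohomology. It equals $b$ for compact semialgebraic sets and, by Poincar\'e duality, for manifolds without boundary. If $X'$ is closed in $X$, the long exact sequence shows that each of $b_c(X)$, $b_c(X')$ and $b_c(X\setminus X')$ is at most the sum of the other two. We first show that
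\begin{equation}\label{fiber}
b(\Pi_y)\leqslant3\exp[N\psi(|y|)]\qquad\text{for all }y\in D .
\end{equation}
The Morse function used for this is familiar from the study of linkages \cite{FaSch,FaHauSch}.

By rotation invariance, $m/|m|$ makes $\{m\neq0\}$ a smooth fiber bundle over $\S^{n-1}$. Let $Q$ be its fiber over $e$. Again by rotation invariance, a critical point of $|m|$ on $Q$ is also critical on $\Gamma$. It therefore has the form $\sigma_i=\omega_ie$, with $\omega_i=\pm1$ and $\sum_i\omega_i>0$. Near such a point, use the components $\xi_i$ of the spins orthogonal to $e$ as coordinates. Then $Q$ is given by $\sum_i\xi_i=0$, and on $Q$
\[
N|m|=\sum_i\omega_i-\frac12\sum_i\omega_i|\xi_i|^2+O(|\xi|^4).
\]
With respect to this quadratic form, the orthogonal complement of $\{\sum_i\xi_i=0\}$ consists of the vectors $\xi_i=\omega_i\zeta$. The two subspaces meet only at zero, because $\sum_i\omega_i\neq0$. So the critical point is nondegenerate.

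For $0\leqslant q\leqslant1$, the number of critical points with $|m|\geqslant q$ is at most
\[
\sum_{j\leqslant N(1-q)/2}\binom Nj\leqslant\exp[N\psi(q)] .
\]
By Morse theory \cite{Milnor}, this bounds the total Betti number of the open manifold $Q\cap\{|m|>q\}$. For $q>0$ it also bounds that of the compact set $Q\cap\{|m|\geqslant q\}$. The difference of these two sets is $\Pi_{qe}$, which proves (\ref{fiber}) for $y\neq0$. For $y=0$, the bundle structure gives $b(\{m\neq0\})\leqslant2b(Q)\leqslant2\cdot2^N$. Together with $b(\Gamma)=2^N$, this completes the proof of (\ref{fiber}).

Now $\Sigma_v=m^{-1}(V)$ with $V=\{y\in D:F(y)=v\}$. The critical points of $m:\Gamma\to\R^n$ are the collinear configurations, for which $|m|$ has the form $1-2j/N$. These radii, together with $0$, cut $D$ into at most $N$ shells. The map $m$ is a locally trivial fibration over each open shell by Ehresmann's theorem, and over each bounding sphere by rotation invariance.

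Consider the compact semialgebraic sets $V\cap\{q\leqslant|y|\leqslant q'\}$, together with their subsets $|y|=q$ and $|y|=q'$. By Hardt's triviality theorem, only finitely many homeomorphism types of such triples occur as $q$ and $q'$ vary, and each can be triangulated with the two subsets as subcomplexes \cite[Chapter 9]{BoCoRoy}. The number of simplices needed is thus bounded by a constant $c_1$ independent of $N$.

Over each open simplex of a shell the fibration is trivial. The preimage of the simplex is then homeomorphic to the product of a Euclidean space and a fiber $\Pi_y$ with $|y|\geqslant r$. Since $\psi$ is decreasing, (\ref{fiber}) shows that this preimage has $b_c\leqslant3\exp[N\psi(r)]$. Filter $\Sigma_v$ first by the closed sets $\{|m|\leqslant q\}$, with $q$ running through the above radii, and then by the skeleta within each shell. Subadditivity of $b_c$ gives
\[
b(\Sigma_v)\leqslant3(c_1N+1)\exp[N\psi(r)],
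\]
which proves (\ref{tau}). \hfill$\square$

\medskip
Equation (\ref{universal}) follows from (\ref{tau}) and (\ref{sCW}). Both $I$ and $\psi$ are analytic functions of $r^2\in[0,1)$. Their derivatives with respect to $r^2$ are $I'(r)/(2r)>0$ and $-\operatorname{artanh}(r)/(2r)<0$, with the values $n/2$ and $-1/2$ at $r=0$. Hence $\Phi_n$ is analytic with positive derivative on $(0,\ln2]$, the end point included. This completes the proof of Theorem 2.

\medskip
{\em Discussion of the results}.--- For the models (\ref{CW}), Theorem 2 supplies the necessary and sufficient relation whose existence was left open in \cite{Kastner}. Microcanonical transitions occur exactly at the singular points of $\tau$, and the order of the singularity is the same. In the examples (iii), $\tau''$ and $\tau'$ jump at the respective transition energies. The transverse field model is instructive because its function $F$ has no critical point at all, and yet the Betti numbers register the transition. Theorem 1 extends the connection to spatially extended and frustrated systems such as (\ref{pair}), at the price of using the ring structure. In particular, two Hamiltonians of mean field type whose energy shells are isotopic in $\Gamma$ have the same entropy.

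The canonical ensemble admits no relation of this kind. All the models in example (ii) have the same family of level sets, up to an analytic relabeling of the energy, and $\tau$ is analytic for each of them. Nevertheless some have a first-order canonical transition and others have none. The free energy can still be computed from topological data, by inserting (\ref{universal}) into (\ref{phi}). Its singularities, however, depend on the global shape of $\Phi_n(\tau)$ as a function of the energy.

The same formula resolves a difficulty discussed in \cite{Kastner}. In the mean field XY model a large topology change occurs at the highest energy both with and without a field, although a canonical transition occurs only without one. The function $\tau$ tells the two cases apart. For $h=0$ it reaches its maximum $\ln2$ at the end of its domain, with slope $1$. For $h\neq0$ it reaches this maximum smoothly, at the interior point $v=0$.

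The proof of (\ref{tau}) applies without change to $M_v$, with $F(y)=v$ replaced by $F(y)\leqslant v$ in the definition of $r(v)$. The growth rate is then constant for $v\geqslant F(0)$, so it acquires a singularity at the energy of infinite temperature. For the antiferromagnetic XY model in a field this is the only singular point, in agreement with the single transition found in \cite{FaFro}. The level sets $\Sigma_v$ are free of this artifact. We also note that $\psi$ is the entropy of Ising spins at magnetization $r$. Equation (\ref{universal}) thus gives an exact topological form, in the mean field case, to the link between continuous and Ising spins proposed in \cite{CaNaNe}.

Two limits of the results should be stated. First, hypothesis (\ref{MF}) cannot be dropped. The Hamiltonians $-\sum_ie\cdot\sigma_i$ and $-\sum_i(e\cdot\sigma_i)^3$ are related by sliding each spin along its meridian, so their shells are isotopic and they have the same function $t$. Their entropies differ, because the two single-spin energies have different variances. The second Hamiltonian depends on $N$ linear order parameters. The on-site potential of the $\varphi^4$ models \cite{HahnKas,KasMeh} is nonlinear in the same way, and our theorems make no claim about such terms or about short range interactions.

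Second, the constraint has to be local, although the size $n$ of the groups is arbitrary. On the single sphere of \cite{Kastner}, the energies $-m$ and $-m^3$ both have level sets $\S^{N-2}$ for all $|v|<1$. Their entropies are $\frac12\ln(1-v^2)$ and $\frac12\ln(1-|v|^{2/3})$, and only the second is singular. Under a global constraint there is therefore no analog of Theorem 2.

\medskip
{\em Summary}.--- For $O(n)$ spins with interactions of mean field type, we have shown that the microcanonical entropy is determined by the products of single-spin cohomology classes that survive on the energy shells. When the energy is a polynomial in the magnetization, the entropy is a universal analytic function of the growth rate of the total Betti number of the level sets. In that case topological singularities and microcanonical phase transitions coincide in position and in order, while canonical transitions can occur without any topological singularity. The preference for the microcanonical ensemble, inferred in \cite{Kastner} from examples, thereby becomes a theorem for these systems.

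\end{document}
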